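\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\cls}{\operatorname{cls}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1:}}

\begin{document}

\title[Tame systems and a H\"older norm]
{Representing tame dynamical systems on Rosenthal spaces by a H\"older norm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Banach representation, enveloping semigroup, H\"older norm,
independent sequence, Rosenthal space, tame system}

\begin{abstract}
By a theorem of Glasner and Megrelishvili, the tame compact metric
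$G$-spaces are exactly those which can be represented on a separable
Banach space with no subspace isomorphic to $l_1$. We give a short proof
which uses only textbook analysis and topology. The representing space is
defined by one explicit H\"older norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tameness and $l_1$}

A Banach space is called \emph{Rosenthal} if none of its subspaces is
isomorphic to $l_1$. A compact space is a \emph{Rosenthal compactum} if it
embeds into the space of real Baire 1 functions on some Polish space, with
the pointwise topology. The two notions are linked by the dichotomies of
Rosenthal \cite{Ros74} and of Bourgain, Fremlin and Talagrand \cite{BFT}.

These dichotomies entered topological dynamics in \cite{Ko} and \cite{GM06}.
Following Glasner \cite{Gl06}, a compact metric $G$-space $X$ is
\emph{tame} if its enveloping semigroup $E(X)$ is a Rosenthal compactum.
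Glasner and Megrelishvili \cite{GM} characterized this property in linear
terms.

\subsection{The main theorem and its earlier proof}

We give a new proof of the following theorem. The dynamical terms are
defined in Section \ref{s:dyn}.

\begin{thm}\label{t:main}
For a topological group $G$ and a compact metric $G$-space $X$, these three
properties are equivalent:
\begin{enumerate}
\item $(G,X)$ is tame.
\item $(G,X)$ has a faithful continuous representation on a separable
Rosenthal Banach space.
\item Every $p\in E(X)$ is a Baire 1 map $X\to X$.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is the main result of \cite{GM}
(Theorem 1.3 there). The equivalence of (1) and (3) is due to Glasner,
Megrelishvili and Uspenskij \cite{GMU}. Condition (3), in the equivalent
form of fragmentability, is the second definition of tameness in \cite{GM}.
We prove the whole cycle, so both definitions are covered.

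The hard implication is (1) $\Rightarrow$ (2). The proof in \cite{GM}
applies the construction of Davis, Figiel, Johnson and Pe\l czy\'nski
\cite{DFJP} to the symmetric convex hull of an orbit $fG\subset C(X)$.
To exclude $l_1$, it carries sequential precompactness through the
following stages.
\begin{itemize}
\item For the orbit, it comes from Rosenthal's dichotomy in the form given
by Talagrand \cite{Tal}.
\item For the convex hull, it comes from \cite[Theorem 5E]{BFT}.
\item For the new unit ball, viewed in $C(X)^{**}$, it comes from a diagonal
argument.
\item For the same ball, viewed in the bidual of the new space, it comes
from the injectivity of a second adjoint \cite[Lemma 1]{DFJP}.
\end{itemize}
Countably many such spaces are then combined in an $l_2$-sum, with the help
of the Odell--Rosenthal theorem \cite{OR}. The converse rests on a theorem
of E.~Saab and P.~Saab \cite{SS} and on \cite{GMU}. The later accounts and
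extensions known to us \cite{GM13, GM14, Gl21, KM} also use the construction
of \cite{DFJP}.

\subsection{The H\"older norm and related work}

Let $F$ be a suitable invariant subset of $C(X)$. For a measure $\mu$ put
$q(\mu)=\sup_{f\in F}|\mu(f)|$. Our space is the completion of the linear
span of $F$ under the norm
$$
N(v)=\sup\Bigl\{\frac{|\mu(v)|}{\sqrt{q(\mu)}}:\ \|\mu\|\le 1,\ q(\mu)>0\Bigr\}.
$$
Two observations exclude $l_1$. First, for an $l_1$-sequence $(v_n)$ in
$C(X)$, averaging over signs gives measures $\nu_n$ in the unit ball with
$\nu_n(v_n)=\delta>0$ and $q(\nu_n)\to0$. So such a sequence cannot be
$N$-bounded. Second, $N$-bounded vectors whose supremum norms decrease fast
enough have $N$-bounded partial sums.

No convex hull, bidual or $l_2$-sum appears, and none of the theorems
listed above is used, not even Rosenthal's dichotomy. Besides basic
functional analysis and the Baire category theorem, we need only the two
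classical statements in Fact \ref{f:classical}.

The ingredients have the following sources. The idea of interpolating
between $F$ and the unit ball is that of \cite{DFJP}; for its use in
dynamics see Megrelishvili \cite{Me} and \cite{GM}. Geometric means of two
seminorms are familiar from interpolation theory \cite{Be, JM}, and the
behaviour of $l_1$ under real interpolation was studied in \cite{Be, He}.
The second observation above is a sliding hump argument, like those used for
interpolation spaces \cite{Le} and little H\"older spaces \cite{Ka}.
Testing for $l_1$ by compactness in $L_1$ goes back to Pe\l czy\'nski
\cite{Pe}, and to Odell and Stegall (see the addendum to \cite{Ros77}, and
also \cite{Ros07}). Lemmas \ref{l:tame} and \ref{l:family} are known, and are
proved here to make the argument self-contained. Our contribution is the
route: the norm is defined by an inequality on measures, so that the $L_1$
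test applies to its whole unit ball at once.

\section{Topological background: independent sequences}

Compact spaces are Hausdorff and scalars are real. A map is \emph{Baire 1}
if the preimage of every open set is $F_\sigma$. We write
$\mathfrak c=2^{\aleph_0}$, and $\cls_p(F)$ for the closure of $F$ in $\R^X$.

\begin{fact}\label{f:classical}
\begin{enumerate}
\item \emph{(Baire; see \cite[Theorem 24.15]{Ke})} A real function on a
Polish space is Baire 1 if and only if its restriction to each nonempty
closed set has a point of continuity.
\item \emph{(Posp\'\i\v sil; see \cite[Section 3.6]{En})} There are
$2^{\mathfrak c}$ ultrafilters on $\N$.
\end{enumerate}
\end{fact}

A bounded sequence $(v_n)$ in a normed space is an \emph{$l_1$-sequence},
with constant $\delta>0$, if $\|\sum c_nv_n\|\ge\delta\sum|c_n|$ for all
finite sums. A Banach space is Rosenthal exactly when it has no such sequence.

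\begin{defn} \cite{Ros74, GM14}
Let $X$ be compact. A sequence $(f_n)$ in $C(X)$ is \emph{independent} if
there are $a<b$ such that
$$
\bigcap_{n\in P}\{f_n>b\}\cap\bigcap_{n\in M}\{f_n<a\}\neq\emptyset
$$
whenever $P,M\subset\N$ are finite and disjoint. A bounded set
$F\subset C(X)$ is a \emph{tame family} if it contains no independent
sequence.
\end{defn}

Independence passes to subsequences, and it implies
\begin{equation}\label{e:ind}
\Bigl\|\sum c_nf_n\Bigr\|_\infty\ge\frac{b-a}{2}\sum|c_n|.
\end{equation}
Indeed, choose one point for $P=\{n:c_n>0\}$, $M=\{n:c_n<0\}$, and another
with $P$ and $M$ interchanged. The values of $\sum c_nf_n$ at these points
differ by at least $(b-a)\sum|c_n|$.

\begin{remark}\label{r:split}
Fix $a<b$ and a nonempty collection $\mathcal D$ of nonempty subsets of $X$.
Suppose that for any $D_1,\dots,D_k\in\mathcal D$ there is $f\in F$ such
that all the sets $D_i\cap\{f<a\}$ and $D_i\cap\{f>b\}$ belong to
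$\mathcal D$. Then $F$ contains an independent sequence: start with one
member of $\mathcal D$, and let $f_{n+1}$ split the $2^n$ sets produced by
$f_1,\dots,f_n$.
\end{remark}

The first part of the next lemma follows an argument of \cite{OR}. The second
is usually deduced from Rosenthal's dichotomy, but it has a direct proof.

\begin{lem}\label{l:tame}
Let $X$ be compact and $F\subset C(X)$ a tame family.
\begin{enumerate}
\item If $X$ is metrizable, every $\phi\in\cls_p(F)$ is Baire 1.
\item $F$ is totally bounded in $L_1(\lambda)$ for every finite positive
Borel measure $\lambda$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Otherwise there is a nonempty closed set $A$ such that $\phi|_A$ has no
point of continuity. Then $A$ is covered by the closed sets
$$
\overline{A\cap\{\phi<a\}}\cap\overline{A\cap\{\phi>b\}},
\qquad a<b \text{ rational}.
$$
By the Baire category theorem one of them contains a nonempty relatively open
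set $U\subset A$. Let $\mathcal D$ consist of the nonempty relatively open
subsets of $U$. Each of these has a point where $\phi<a$ and a point where
$\phi>b$. At any finitely many such points, some $f\in F$ satisfies the same
inequalities. As $f$ is continuous, Remark \ref{r:split} applies and
contradicts tameness.

(2): We show that every sequence $(f_n)$ in $F$ has a subsequence converging
in $L_1(\lambda)$. Passing to subsequences, we may assume that
$f_n\to\phi$ and $(f_n-\phi)^+\to\psi$ weakly in $L_2(\lambda)$, for Borel
functions $\phi$ and $\psi\ge 0$. Then also $(f_n-\phi)^-\to\psi$ weakly. Hence
$\int|f_n-\phi|\,d\lambda\to2\int\psi\,d\lambda$, and it suffices to show that
$\psi=0$ almost everywhere.

If not, there are $\eta>0$ and $r\in\R$ such that
$A=\{\psi>2\eta\}\cap\{|\phi-r|<\eta\}$ has positive measure. Let
$\mathcal D$ consist of the Borel subsets of $A$ of positive measure.
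Given $D\in\mathcal D$, for all large $n$ and both signs we have
$$
\int_D(f_n-\phi)^\pm\,d\lambda>2\eta\,\lambda(D).
$$
So each of the inequalities $f_n>\phi+2\eta$ and $f_n<\phi-2\eta$ holds on a
subset of $D$ of positive measure. Thus $D\cap\{f_n>r+\eta\}$ and
$D\cap\{f_n<r-\eta\}$ belong to $\mathcal D$ for all large $n$. Again Remark
\ref{r:split} contradicts tameness.
\end{proof}

\section{Dynamical background: representations and invariant families}
\label{s:dyn}

A \emph{compact $G$-space} is a compact space $X$ with a jointly continuous
action of a topological group $G$. Its \emph{enveloping semigroup} $E(X)$ is
the closure in $X^X$ of the maps $x\mapsto gx$. For $f\in C(X)$ put
$(fg)(x)=f(gx)$. By compactness of $X$, the map $g\mapsto fg$ is continuous
for the supremum norm. For a Banach space $V$, the group $\Iso(V)$ of
surjective linear isometries carries the strong operator topology.

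\begin{defn} \cite{Me, GM}
A \emph{continuous representation} of $(G,X)$ on $V$ consists of a continuous
co-homomorphism $h:G\to\Iso(V)$ and a bounded weak$^*$ continuous map
$\alpha:X\to V^*$ such that
\begin{equation}\label{e:rep}
\langle v,\alpha(gx)\rangle=\langle h(g)v,\alpha(x)\rangle
\qquad(v\in V,\ g\in G,\ x\in X).
\end{equation}
It is \emph{faithful} if $\alpha$ is a topological embedding. Since $X$ is
compact, this just means that $\alpha$ is injective.
\end{defn}

\begin{lem}\label{l:family}
Let $X$ be a tame compact metric $G$-space. Then the unit ball of $C(X)$
contains a $G$-invariant tame family which separates the points of $X$.
\end{lem}

\begin{proof}
A Polish space carries at most $\mathfrak c$ real Borel functions, so
$|E(X)|\le\mathfrak c$. Suppose that an orbit $fG$ contains an independent
sequence $(fg_n)$, with constants $a<b$. By compactness, for every
$P\subset\N$ there is $x_P\in X$ with $f(g_nx_P)\ge b$ for $n\in P$ and
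$f(g_nx_P)\le a$ for $n\notin P$. For an ultrafilter $\mathcal U$ on $\N$ let
$p_{\mathcal U}=\lim_{\mathcal U}g_n\in E(X)$. If
$P\in\mathcal U\setminus\mathcal U'$, then
$$
f(p_{\mathcal U}x_P)\ge b>a\ge f(p_{\mathcal U'}x_P).
$$
This gives $2^{\mathfrak c}$ distinct elements of $E(X)$, which is impossible.
So every orbit is a tame family.

Choose $f_k\in C(X)$, $k\ge1$, separating points and with
$\|f_k\|_\infty\le1/k$. Put $F=\bigcup_kf_kG$. By \eqref{e:ind}, the norms of
an independent sequence in $F$ would be bounded away from zero. The sequence
would then lie in finitely many orbits, and have a subsequence in one of
them. Hence $F$ is tame.
\end{proof}

\section{Banach space background: $l_1$-sequences and measures}

Let $X$ be compact. We identify $C(X)^*$ with the signed Radon measures on
$X$ and denote its unit ball by $B^*$. Given a nonempty bounded set
$F\subset C(X)$, put
$$
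q(\mu)=\sup_{f\in F}|\mu(f)|\qquad(\mu\in B^*).
$$

\begin{lem}\label{l:measures}
Let $F$ be a tame family, and $(v_n)$ an $l_1$-sequence in $C(X)$ with
constant $\delta$. Then there are $\nu_n\in B^*$ with $\nu_n(v_n)=\delta$ and
$q(\nu_n)\to0$.
\end{lem}

\begin{proof}
For each $\eps\in\{-1,1\}^m$, the Hahn--Banach theorem gives $\mu_\eps\in B^*$
with $\mu_\eps(v_n)=\delta\eps_n$ for $n\le m$. Consider the averages
$$
\nu_{n,m}=2^{-m}\sum_\eps\eps_n\mu_\eps\quad(n\le m),
\qquad
\lambda_m=2^{-m}\sum_\eps|\mu_\eps|.
$$
They lie in $B^*$, and for every $f\in C(X)$
$$
\nu_{n,m}(v_n)=\delta,\qquad
|\nu_{n,m}(f)|\le\lambda_m(|f|),\qquad
\sum_{n\le m}\nu_{n,m}(f)^2\le\|f\|_\infty^2.
$$
The last estimate is Bessel's inequality for the function
$\eps\mapsto\mu_\eps(f)$, since the coordinates $\eps_n$ are orthonormal for
the uniform probability on $\{-1,1\}^m$.

Let $\nu_n$ and $\lambda$ be the weak$^*$ limits of $\nu_{n,m}$ and $\lambda_m$
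as $m\to\infty$ along a fixed free ultrafilter. Then $\lambda\ge0$ and
$$
\nu_n(v_n)=\delta,\qquad
|\nu_n(f)|\le\lambda(|f|),\qquad
\sum_{n}\nu_n(f)^2\le\|f\|_\infty^2.
$$
In particular $\nu_n(f)\to0$ for each $f$. Given $\eta>0$, Lemma
\ref{l:tame}.2 provides a finite $\eta$-net $F_0\subset F$ for the norm of
$L_1(\lambda)$. Then $q(\nu_n)\le\eta+\max_{f\in F_0}|\nu_n(f)|$, so
$\limsup q(\nu_n)\le\eta$.
\end{proof}

\section{The main results}

\subsection{Representation of a tame family}

The next theorem is \cite[Theorem 6.3.1]{GM} together with the separability
assertion made there, with the hypothesis expressed through independent
sequences.

\begin{thm}\label{t:family}
Let $X$ be a compact $G$-space and $F$ a nonempty $G$-invariant tame family
in the unit ball of $C(X)$. There are a Rosenthal space $V$, whose unit ball
contains $F$, and a continuous representation $(h,\alpha)$ of $(G,X)$ on $V$
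such that
$$
\langle f,\alpha(x)\rangle=f(x)\qquad(f\in F,\ x\in X).
$$
If $X$ is metrizable, $V$ is separable.
\end{thm}

\begin{proof}
Let $L\subset C(X)$ be the linear span of $F$. For $v\in L$ let $N(v)$ be the
least nonnegative number such that
\begin{equation}\label{e:N}
|\mu(v)|\le N(v)\sqrt{q(\mu)}\qquad\text{for all }\mu\in B^*.
\end{equation}
It is finite: if $v=\sum c_if_i$ with $f_i\in F$, and $C=\sum|c_i|$, then
\begin{equation}\label{e:mean}
|\mu(v)|\le\min\{\|v\|_\infty,\ Cq(\mu)\}
\le\sqrt{C\|v\|_\infty}\,\sqrt{q(\mu)}.
\end{equation}
Since $q\le1$, taking point masses in \eqref{e:N} gives
$\|v\|_\infty\le N(v)$. So $N$ is a norm. Let $V$ be the completion of
$(L,N)$. By \eqref{e:mean},
\begin{equation}\label{e:holder}
N(f)\le1,\qquad N(f-f')\le\sqrt{2\|f-f'\|_\infty}\qquad(f,f'\in F).
\end{equation}
If $X$ is metrizable, $F$ is separable in the supremum norm. By
\eqref{e:holder} it is then separable for $N$, and so is $V$.

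\claim{1} \emph{The formulas $h(g)v=vg$ and $\langle v,\alpha(x)\rangle=v(x)$,
for $v\in L$, define a continuous representation on $V$.}
\smallskip

Put $(g\mu)(v)=\mu(vg)$. The map $\mu\mapsto g\mu$ permutes $B^*$, and it
preserves $q$ because $Fg=F$. Hence $N(vg)=N(v)$, and we obtain a
co-homomorphism $h:G\to\Iso(V)$. The map $g\mapsto h(g)v$ is continuous for
$v\in F$ by \eqref{e:holder}, hence for $v\in L$, hence for all $v\in V$ by
uniform approximation.

Since $|v(x)|\le N(v)$, each $\alpha(x)$ extends to a functional of norm at
most $1$ on $V$. The continuity of $x\mapsto\langle v,\alpha(x)\rangle$ and
the identity \eqref{e:rep} are clear for $v\in L$, and pass to $V$ by uniform
approximation.

\claim{2} \emph{Let $u\in L$ and $N(u)<2$. There is $\eta>0$ such that
$N(u+w)<2$ whenever $w\in L$, $N(w)\le1$ and $\|w\|_\infty\le\eta$.}
\smallskip

By \eqref{e:mean} there is $C$ with $|\mu(u)|\le Cq(\mu)$ on $B^*$. Choose
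$s>0$ with $Cs<1$, and then $\eta>0$ with $N(u)+\eta/s<2$. For $\mu\in B^*$
put $t=\sqrt{q(\mu)}$. Then
$$
|\mu(u+w)|\le
\begin{cases}
Ct^2+t\le(Cs+1)\,t&\text{if }t\le s,\\
N(u)\,t+\eta\le(N(u)+\eta/s)\,t&\text{if }t>s.
\end{cases}
$$
Both coefficients of $t$ on the right are less than $2$, which proves the claim.

\claim{3} \emph{$V$ is a Rosenthal space.}
\smallskip

Suppose that the open unit ball of $V$ contains an $l_1$-sequence, with
constant $2\delta$. Moving each term by less than $\delta$, we obtain
$v_n\in L$ with
\begin{equation}\label{e:l1}
N(v_n)\le1,\qquad N\Bigl(\sum c_nv_n\Bigr)\ge\delta\sum|c_n|.
\end{equation}
By \eqref{e:N}, $|\nu(v_n)|\le\sqrt{q(\nu)}$ for all $\nu\in B^*$ and all $n$.
So by Lemma \ref{l:measures} no tail of $(v_n)$ is an $l_1$-sequence in $C(X)$.
In other words, every tail has finite combinations $w=\sum c_nv_n$ with
$\sum|c_n|=1$ and $\|w\|_\infty$ arbitrarily small. These satisfy $N(w)\le1$.

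Starting from $u=0$ and applying Claim 2 repeatedly, choose such combinations
$w_1,w_2,\dots$, with disjoint sets of indices, so that
$N(w_1+\dots+w_k)<2$ for every $k$. But \eqref{e:l1} gives
$N(w_1+\dots+w_k)\ge\delta k$. This contradiction proves the claim and the
theorem.
\end{proof}

\subsection{The characterization of tame systems}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) $\Rightarrow$ (2): Apply Theorem \ref{t:family} to the family $F$ of Lemma
\ref{l:family}. Since $F$ separates points, $\alpha$ is injective.

(2) $\Rightarrow$ (3): Let $(h,\alpha)$ be a faithful continuous
representation on a Rosenthal space $V$. Define a bounded operator
$T:V\to C(X)$ by $(Tv)(x)=\langle v,\alpha(x)\rangle$. By \eqref{e:rep},
$(Tv)g=T(h(g)v)$. If a sequence $((Tv)g_n)$ were independent, then by
\eqref{e:ind} and the boundedness of $T$ the bounded sequence $(h(g_n)v)$
would be an $l_1$-sequence in $V$. So each orbit $(Tv)G$ is a tame family.

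Let $p\in E(X)$. The function $(Tv)\circ p$ lies in $\cls_p((Tv)G)$, so it is
Baire 1 by Lemma \ref{l:tame}.1. Since $\alpha$ is an embedding and $X$ is
second countable, every open subset of $X$ is a countable union of finite
intersections of sets $(Tv)^{-1}(I)$, with $v\in V$ and $I\subset\R$ open. Its
preimage under $p$ is therefore $F_\sigma$.

(3) $\Rightarrow$ (1): Let $(f_k)$ be a sequence in $C(X)$ which separates
points. To $p\in E(X)$ assign the Baire 1 function $(k,x)\mapsto f_k(px)$ on the
Polish space $\N\times X$. This assignment is injective and pointwise
continuous, so it is an embedding of the compact space $E(X)$.
\end{proof}

\end{document}
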